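\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\wh{\widehat}
\newcommand\ls{\lesssim}
\newcommand\gs{\gtrsim}

\begin{document}

\title[Moduli of smoothness and rearranged Fourier transforms]
{Moduli of smoothness and rearrangements of Fourier transforms: best possible estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 42B25, 26A15, 46E30}
\keywords{Fourier transform, modulus of smoothness, rearrangement, Pitt's inequality,
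Kellogg's inequality}

\begin{abstract}
We find the best estimates of the $L^p$ modulus of smoothness of a function on $\R^d$ in
terms of the rearrangements of its Fourier transform on dyadic blocks: from below for
$1\le p\le 2$, and from above for $2\le p<\infty$. They strictly improve the Pitt-type
inequalities of Gorbachev and Tikhonov and their later Kellogg-type counterparts. For each
admissible family of rearrangements, one function is extremal at all scales. Applications
include weighted inequalities without monotonicity of the weight and a sharp exponential form
of Bourgain's Hardy inequality for $W^{1,1}$.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the link between the modulus of smoothness
\[
\omega_r(f,t)_p=\sup_{|h|\le t}\|\Delta_h^rf\|_p,\qquad \Delta_hf(x)=f(x+h)-f(x),
\]
of a function $f\in L^p(\R^d)$ and the size of its Fourier transform
$\wh f(\xi)=\int f(x)e^{i\xi x}\,dx$. The starting point is the Lebesgue-type bound
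\begin{equation}\label{leb}
\bigl\|\min(1,t|\xi|)^r\wh f(\xi)\bigr\|_\infty\ls\omega_r(f,t)_1 .
\end{equation}
Bray and Pinsky \cite{BP} and Ditzian \cite{Di} gave versions of it for $1\le p\le2$. For
$d\ge2$ smoothness is measured there by means of the average $V_tf(x)$ of $f$ over the sphere
$|y-x|=t$, namely by
\[
\Omega_l(f,t)_p=\Bigl\|f+2\tbinom{2l}{l}^{-1}\sum_{j=1}^l(-1)^j\tbinom{2l}{l-j}V_{jt}f\Bigr\|_p .
\]
For $1\le p<\infty$ one has (see \cite{JS} and \cite{DD}, respectively)
\begin{align}
\omega_r(f,t)_p&\asymp\inf_g\bigl(\|f-g\|_p+t^r\|\nabla^rg\|_p\bigr),\label{K}\\
\Omega_l(f,t)_p&\asymp\inf_g\bigl(\|f-g\|_p+t^{2l}\|\Delta^lg\|_p\bigr),\label{KL}
\end{align}
where $\nabla^rg$ is the vector of derivatives of order $r$ and $\Delta$ is the Laplacian.
Hence $\Omega_l\asymp\omega_{2l}$ for $1<p<\infty$, and in this range we speak of $\omega_r$
only.

Inequality \eqref{pitt} below and its reverse form the main theorem of Gorbachev and Tikhonov
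\cite[Th.~2.1]{GT}, where $r$ is even if $d\ge2$. Inequality \eqref{kel} and its reverse were
added by Gorbachev, Ivanov and Tikhonov \cite{GIT}; they go back to Kellogg \cite{Ke} and
Kurtz \cite{Ku}.

\begin{thma}
Let $f\in L^p(\R^d)$ and $G(\xi)=\min(1,t|\xi|)^r\wh f(\xi)$. If $1<p\le2$ and $p\le q\le p'$,
then
\begin{align}
\bigl\||\xi|^{d(1/p'-1/q)}G\bigr\|_q&\ls\omega_r(f,t)_p,\label{pitt}\\
\Bigl(\sum_{j\in\Z}\bigl\|G\chi_{\{2^j\le|\xi|<2^{j+1}\}}\bigr\|_{p'}^2\Bigr)^{1/2}
&\ls\omega_r(f,t)_p.\label{kel}
\end{align}
If $2\le p<\infty$, $p'\le q\le p$, and $\wh f$ is a locally integrable function, both
inequalities are reversed.
\end{thma}

Other Fourier inequalities can be used in the same way. The strongest ones known to us in the
direction of \eqref{pitt} are
\begin{equation}\label{lor}
\int_{\R_+^n}(s_1\cdots s_n)^{p-2}\,(\wh f\,)^*(s)^p\,ds\ls\|f\|_p^p,\qquad 1<p<2 .
\end{equation}
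For $n=1$ the star is the non-increasing rearrangement, and this is the Hardy--Littlewood--Paley
inequality in the Lorentz space $L^{p',p}$. For $n=d$ it is the repeated rearrangement in the
$d$ variables, and the result is Nursultanov's; see Nursultanov and Suragan \cite{NS}.
Garc\'{\i}a-Cuerva and Kolyada \cite{GK} estimated $(\wh f\,)^*$ by moduli of continuity. Saucedo
and Tikhonov \cite{ST} characterized the Fourier inequalities with radially monotone weights.

For $p=1$ and $d\ge2$, \eqref{leb} is not the whole truth. Bourgain \cite{Bo} and
Pe\l czy\'nski and Wojciechowski \cite{PW} proved that
\begin{equation}\label{bou}
\int_{\R^d}|\wh f(\xi)|\,|\xi|^{1-d}\,d\xi\ls\|\nabla f\|_1 ,
\end{equation}
and this was refined by Kolyada \cite{Ko} and Stolyarov \cite{Sto}.

We ask for the best estimate that sees $\wh f$ only through its distribution on dyadic blocks.
Let $\|\xi\|=\max_a|\xi_a|$, and let $F_j^*$ be the non-increasing rearrangement of the
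restriction of $F=\wh f$ to the shell $2^j\le\|\xi\|<2^{j+1}$.

First, we prove that for $1<p\le2$
\begin{equation}\label{main}
\biggl(\int_0^\infty s^{p-2}\Bigl(\sum_{j\in\Z}\min(1,2^jt)^{2r}F_j^*(s)^2\Bigr)^{p/2}ds
\biggr)^{1/p}\ls\omega_r(f,t)_p,
\end{equation}
and that the reverse inequality holds for $2\le p<\infty$. We also prove a finer version, with
repeated rearrangements on dyadic rectangles. These estimates contain Theorem~A and
\eqref{lor}, and are strictly stronger when $p\ne2$.

Second, we show that nothing better is possible. Among the functions with given $F_j^*$, the
least value of $\omega_r(f,t)_p$ for $p\le2$, and the greatest value for $p\ge2$, is equivalent
to the left-hand side of \eqref{main}. One function is extremal for all $t$.

Third, we solve the problem for $p=1$, where the answer has a different form. If $d\ge2$, then
\begin{equation}\label{main1}
\sup_{2^jt>1}F_j^*(0+)+\sup_{\substack{j_0<\dots<j_M\\ 2^{j_M}t\le1}}\;
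\sum_{a=1}^M(2^{j_a}t)^r\,F_{j_a}^*\bigl(2^{\,j_a+(d-1)j_{a-1}}\bigr)\ls\omega_r(f,t)_1,
\end{equation}
and this too cannot be improved in terms of the $F_j^*$.

Optimality here always refers to estimates that are monotone in these rearrangements. For
$1<p<\infty$, $p\ne2$, and for $\omega_r(f,t)_1$ with $d\ge2$, we do not determine the best bound
in terms of the pointwise values of $|\wh f|$; see Section~\ref{limits}.

Section~2 deals with $1<p<\infty$ and Section~3 with $p=1$. In Section~4 we compare the results
with the earlier ones and apply them. Throughout, $r$ is a positive integer and $t>0$. Implied
constants depend only on $d$, $r$ and the exponents involved.

\section{Fourier transforms and moduli of smoothness. The case $1<p<\infty$}

\subsection{The main theorem}
To treat shells and rectangles together, we fix a splitting
$\R^d=\R^{d_1}\times\dots\times\R^{d_n}$ and write $\xi=(\xi^1,\dots,\xi^n)$. For $j\in\Z^n$ put
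\[
A_j=A^1_{j_1}\times\dots\times A^n_{j_n},\qquad
A^a_{j_a}=\{\xi^a\colon 2^{j_a}\le\|\xi^a\|<2^{j_a+1}\},\qquad \chi_j=\chi_{A_j},
\]
and $\rho_j=2^{\max_aj_a}$, $w_j=\min(1,\rho_jt)^r$. Thus $w_j\asymp\min(1,t|\xi|)^r$ on $A_j$.

For a Borel function $F$, let $F^*(s)$, $s\in\R^n_+$, be obtained by rearranging $|F|$ in
non-increasing order in $\xi^1$, then in $\xi^2$, and so on. It is equimeasurable with $|F|$ and
non-increasing in each $s_a$. We set $F_j^*=(F\chi_j)^*$ and write $F\preceq G$ if
$F_j^*\le G_j^*$ a.e.\ for all $j$. Define
\[
N_p(F,t)=\biggl(\int_{\R^n_+}(s_1\cdots s_n)^{p-2}
\Bigl(\sum_{j\in\Z^n}w_j^2F_j^*(s)^2\Bigr)^{p/2}ds\biggr)^{1/p},
\]
and let $N_p(F)$ be the same expression with all $w_j=1$. For $n=1$, $N_p(F,t)$ is the left-hand
side of \eqref{main}.

\begin{theorem}\label{t1}
Let $d\ge1$ and $1<p<\infty$.

\smallbreak\noindent
\textup{(A)} If $p\le2$ and $f\in L^p(\R^d)$, then $N_p(\wh f,t)\ls\omega_r(f,t)_p$.

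\smallbreak\noindent
\textup{(B)} If $p\ge2$, $f\in L^p(\R^d)$ and $\wh f\in L^1_{\rm loc}$, then
$\omega_r(f,t)_p\ls N_p(\wh f,t)$.

\smallbreak\noindent
\textup{(C)} If $N_p(F)<\infty$, there is $f\in L^p(\R^d)$ with $\wh f\in L^1_{\rm loc}$ such that
$F\preceq\wh f$ and
\[
\omega_r(f,t)_p\asymp N_p(F,t)\quad\text{for all } t>0.
\]
If $n=1$ or $p\ge2$, then in addition $(\wh f\,)_j^*=F_j^*$ a.e.\ for all $j$.
\end{theorem}

\begin{remark*}
Call a functional $X$ \emph{block-monotone} if $F\preceq G$ implies $X(F)\ls X(G)$. Fix $t$ and
let $N_p(F)<\infty$. By (C), if $p\le2$ and a block-monotone $X$ satisfies
$X(\wh f\,)\ls\omega_r(f,t)_p$ for all $f$, then $X(F)\ls N_p(F,t)$. If $p\ge2$ and
$\omega_r(f,t)_p\ls X(\wh f\,)$ for all $f$, then $N_p(F,t)\ls X(F)$. This is the sense in which
(A) and (B) are best possible. The model for (C) is the Hardy--Littlewood theory of rearranged
Fourier coefficients \cite[Ch.~XII]{Zy}.
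\end{remark*}

\subsection{Auxiliary results}
For $k\in\Z^n$ we write $2^k=(2^{k_1},\dots,2^{k_n})$, $[k]=\sum k_a$ and $|k|=\sum|k_a|$. The
minimum of two vectors is taken coordinatewise. Since $F_j^*$ is monotone,
\begin{equation}\label{disc}
N_p(F,t)\asymp\Bigl\|2^{[k]/p'}\Bigl(\sum_jw_j^2F_j^*(2^k)^2\Bigr)^{1/2}\Bigr\|_{\ell^p(k)} .
\end{equation}

Let $f\in L^p$ and $\wh f\in L^1_{\rm loc}$. If $G$ is bounded, has bounded support, and
$\wh G\in L^{p'}$, then
\begin{equation}\label{pars}
\int\wh f\,G=\int f\,\wh G ,
\end{equation}
as one sees by mollifying $G$. Let $S_j$ be the operator with multiplier $\chi_j$. By
\eqref{pars}, $\wh{S_jf}=\chi_j\wh f$ for such $f$.

\begin{lemma}\label{l-LP}
For $1<p<\infty$ and $f\in L^p$,
\[
\omega_r(f,t)_p\asymp\Bigl\|\Bigl(\sum_jw_j^2|S_jf|^2\Bigr)^{1/2}\Bigr\|_p .
\]
\end{lemma}

\begin{proof}
Each $A_j$ is a union of dyadic rectangles on which $|\xi|\asymp\rho_j$. The Marcinkiewicz
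multiplier theorem and Khintchine's inequality \cite[Ch.~IV]{St} therefore give
\begin{equation}\label{LP}
\|f\|_p\asymp\Bigl\|\Bigl(\sum_j|S_jf|^2\Bigr)^{1/2}\Bigr\|_p,\qquad
\|\nabla^rg\|_p\asymp\Bigl\|\Bigl(\sum_j\rho_j^{2r}|S_jg|^2\Bigr)^{1/2}\Bigr\|_p .
\end{equation}
Since $w_j|S_jf|\le|S_j(f-g)|+(\rho_jt)^r|S_jg|$ for every $g$, the lower bound for $\omega_r$
follows from \eqref{K}. For the upper bound take $g=\sum_{\rho_jt\le1}S_jf$ in \eqref{K}.
\end{proof}

We say that a set $E\subset\R^d$ is \emph{of type} $k\in\Z^n$ if there are Borel sets
$E_a\subset\R^{d_a}\times\dots\times\R^{d_n}$, $1\le a\le n$, such that $E_1=E$,
$E_a\subset\R^{d_a}\times E_{a+1}$ for $a<n$, and every section of $E_a$ in the variable $\xi^a$
has measure at most $2^{k_a}$. Then $|E|\le2^{[k]}$. Translations and the reflection
$\xi\mapsto-\xi$ preserve the type. The intersection of sets of types $k$ and $k'$ is of type
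$\min(k,k')$.

\begin{lemma}\label{l-type}
\textup{(a)} If $F^*(2^k)>\lambda\ge0$, then $\{|F|>\lambda\}$ contains a set of type $k$ and
measure $2^{[k]}$.

\textup{(b)} If $F$ has bounded support, then $\{F\ne0\}$ is, up to a null set, a disjoint union
of sets $D_k$, $k\in\Z^n$, such that $D_k$ is of type $k+(1,\dots,1)$ and $|F|\le F^*(2^k)$ on
$D_k$.
\end{lemma}

\begin{proof}
Put $G_0=|F|$. Let $G_a$ and $G_a'$ be the values at $2^{k_a}$ and $2^{k_a+1}$ of the
rearrangement of $G_{a-1}$ in $\xi^a$. They are functions of $\xi^{a+1},\dots,\xi^n$ that depend
only on $k_1,\dots,k_a$, and $G_n=F^*(2^k)$.

(a) Choose $E_n\subset\{G_{n-1}>\lambda\}$ of measure $2^{k_n}$. Suppose that
$E_{a+1}\subset\{G_a>\lambda\}$ has been chosen. Over each point of $E_{a+1}$ the section of
$\{G_{a-1}>\lambda\}$ has measure greater than $2^{k_a}$. Intersect it with the smallest ball
centered at the origin that leaves measure exactly $2^{k_a}$. These sections form $E_a$, and
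$E_1$ is the required set.

(b) Let $D_k$ be the set where $G_a'<G_{a-1}\le G_a$ for all $a$. For almost every $\xi$ with
$F(\xi)\ne0$, these inequalities determine $k_1$, then $k_2$, and so on. The $\xi^a$-sections of
$\{G_{a-1}>G_a'\}$ have measure at most $2^{k_a+1}$, and $G_0\le\dots\le G_n$ on $D_k$.
\end{proof}

The next lemma is a standard almost-orthogonality device.

\begin{lemma}\label{l-orth}
Let $1<p<\infty$, $\varepsilon>0$, and let $v_k\ge0$, $k\in\Z^n$, satisfy
$\|v_kv_{k'}\|_{p/2}\ls2^{-\varepsilon|k-k'|}$ for all $k,k'$. Then
$\|\sum_kc_kv_k\|_p\ls\|c\|_{\ell^p}$ for $c_k\ge0$.
\end{lemma}

\begin{proof}
Fix an integer $M\ge\max(2,p)$. Then
\[
\Bigl(\sum_kc_kv_k\Bigr)^p\le\Bigl(\sum_k(c_kv_k)^{p/M}\Bigr)^M
=\sum_{k^1,\dots,k^M}\prod_{\nu=1}^M(c_{k^\nu}v_{k^\nu})^{p/M}.
\]
Let $\delta$ be the largest distance between two of the $k^\nu$. Apply H\"older's inequality
with exponent $M/2$ for the product of these two factors and exponent $M$ for each of the
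others. This gives $\int\prod_\nu v_{k^\nu}^{p/M}\ls2^{-\varepsilon p\delta/M}$. Also,
$\prod_\nu c_{k^\nu}^{p/M}\le\sum_\nu c_{k^\nu}^p$. When one of the $k^\nu$ is fixed, the sum of
$2^{-\varepsilon p\delta/M}$ over the others is a finite constant.
\end{proof}

We apply it twice. The first application is the key estimate.

\begin{lemma}\label{l-key}
Let $2<p<\infty$ and $|G_{j,k}|\le b_{j,k}\chi_{E_{j,k}}$, where $E_{j,k}$ is of type $k$. Put
$b_k=(\sum_jb_{j,k}^2)^{1/2}$ and $u_k=(\sum_j|\wh G_{j,k}|^2)^{1/2}$. Then
\[
\Bigl\|\sum_ku_k\Bigr\|_p\ls\bigl\|2^{[k]/p'}b_k\bigr\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
We may consider only those $k$ for which $0<b_k<\infty$. Let $U_k=u_k/b_k$ and
$\kappa=[k]+[k']$. Since $\|U_k\|_\infty\le2^{[k]}$ and $\|U_k\|_2\ls2^{[k]/2}$, we have
\[
\|U_kU_{k'}\|_\infty\le2^{\kappa},\qquad\|U_kU_{k'}\|_1\ls2^{\kappa/2}.
\]
The convolution $G_{j,k}*G_{j',k'}$ has $L^1$ norm at most $b_{j,k}b_{j',k'}2^\kappa$. Its
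$L^\infty$ norm is at most $b_{j,k}b_{j',k'}2^{[\min(k,k')]}$, because
$E_{j,k}\cap(\xi-E_{j',k'})$ is of type $\min(k,k')$. Now
$[\min(k,k')]=(\kappa-|k-k'|)/2$, so by Plancherel's theorem
\[
\|U_kU_{k'}\|_2\asymp\frac1{b_kb_{k'}}\Bigl(\sum_{j,j'}\|G_{j,k}*G_{j',k'}\|_2^2\Bigr)^{1/2}
\ls2^{3\kappa/4-|k-k'|/4}.
\]
As $1<p/2<\infty$, H\"older's inequality yields
$\|U_kU_{k'}\|_{p/2}\ls2^{\kappa/p'-\varepsilon|k-k'|}$ with $\varepsilon=\varepsilon(p)>0$.
It remains to use Lemma~\ref{l-orth} with $v_k=2^{-[k]/p'}U_k$.
\end{proof}

The second application concerns the kernels
\[
\Psi_k(x)=\prod_{a=1}^n\prod_{\nu=1}^{d_a}\min\bigl(2^{k_a/d_a},|x^a_\nu|^{-1}\bigr).
\]

\begin{lemma}\label{l-Psi}
For $1<p<\infty$ and $b_k\ge0$ we have $\|\sum_kb_k\Psi_k\|_p\ls\|2^{[k]/p'}b_k\|_{\ell^p}$.
\end{lemma}

\begin{proof}
The function $\psi_\alpha(y)=\min(\alpha,1/|y|)$ has norm $c_q\alpha^{1/q'}$ in $L^q(\R)$ for
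$1<q<\infty$. Take $0<\delta<\min(1/p,1/p')$. H\"older's inequality with the exponents
$(1/p\mp\delta)^{-1}$ gives
$\|\psi_\alpha\psi_\beta\|_{p/2}\ls(\alpha\beta)^{1/p'}(\alpha/\beta)^\delta$ for
$\alpha\le\beta$. Multiplying over the coordinates, we see that Lemma~\ref{l-orth} applies to
$v_k=2^{-[k]/p'}\Psi_k$.
\end{proof}

Finally, we describe the extremal arrangement. The shell $A^a_{j_a}$ consists of
$4^{d_a}-2^{d_a}$ cubes of side $2^{j_a}$. Number them $0,1,\dots$, and on the $\nu$-th cube, with
center $z$, put
\[
\sigma_a(\xi^a)=\nu2^{j_ad_a}+(2\|\xi^a-z\|)^{d_a}.
\]
Up to null sets, $\sigma_a$ is a measure-preserving map of $A^a_{j_a}$ onto $(0,|A^a_{j_a}|)$.
Define
\[
F^\#(\xi)=F_j^*\bigl(\sigma_1(\xi^1),\dots,\sigma_n(\xi^n)\bigr),\qquad\xi\in A_j,
\]
and $Q_j(s)=\{\xi\in A_j\colon\sigma_a(\xi^a)<s_a\text{ for all }a\}$. Then $(F^\#)_j^*=F_j^*$
a.e. The $a$-th factor of $Q_j(s)$ is, up to a null set, a disjoint union of at most $4^{d_a}$
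cubes of volume at most $s_a$. Hence
\begin{equation}\label{cube}
|\wh\chi_{Q_j(s)}|\ls\Psi_k\quad\text{whenever } s_a\le2^{k_a+1}\text{ for all }a.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}
For $p=2$ we have $N_2(F,t)^2=\sum_jw_j^2\|F\chi_j\|_2^2$. All three statements then follow from
Lemma~\ref{l-LP} and Plancherel's theorem, with $\wh f=F^\#$ in (C). So let $p\ne2$. Given $f$,
we write $g=(\sum_jw_j^2|S_jf|^2)^{1/2}$, so that $\|g\|_p\asymp\omega_r(f,t)_p$.

\subsubsection*{Part \textup{(A)}}
Let $F=\wh f$. For finitely many pairs $(j,k)$ with $F_j^*(2^k)>0$, choose numbers
$b_{j,k}\ge0$ and $0\le\lambda_{j,k}<F_j^*(2^k)$. By Lemma~\ref{l-type}(a) there are sets
$E_{j,k}\subset A_j$ of type $k$ and measure $2^{[k]}$ on which $|F|>\lambda_{j,k}$. Put
$G_{j,k}=b_{j,k}\chi_{E_{j,k}}\overline F/|F|$. By \eqref{pars}, the Cauchy--Schwarz inequality,
and Lemma~\ref{l-key} in $L^{p'}$,
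\begin{equation}\label{dual}
\begin{split}
\sum_{j,k}w_j\lambda_{j,k}2^{[k]}b_{j,k}&\le\sum_{j,k}w_j\int S_jf\,\wh G_{j,k}
\le\int g\sum_ku_k\\
&\ls\|g\|_p\,\bigl\|2^{[k]/p}b_k\bigr\|_{\ell^{p'}}.
\end{split}
\end{equation}
By the duality between $\ell^p(\ell^2)$ and $\ell^{p'}(\ell^2)$, this means that
\[
\Bigl\|2^{[k]/p'}\Bigl(\sum_jw_j^2\lambda_{j,k}^2\Bigr)^{1/2}\Bigr\|_{\ell^p}\ls\|g\|_p .
\]
Now let $\lambda_{j,k}\uparrow F_j^*(2^k)$, exhaust the pairs, and use \eqref{disc}.

\subsubsection*{Part \textup{(B)}}
Let $F\in L^1_{\rm loc}$, and let $f_j$ be the inverse Fourier transform of $F\chi_j$. Let
$D_{j,k}$ be the sets given by Lemma~\ref{l-type}(b) for $F\chi_j$, and put
$G_{j,k}=w_jF\chi_{D_{j,k}}$. Then $w_j|f_j(-x)|\le\sum_k|\wh G_{j,k}(x)|$. Minkowski's
inequality, Lemma~\ref{l-key} with $k$ shifted by $(1,\dots,1)$, and \eqref{disc} give
\begin{equation}\label{up}
\Bigl\|\Bigl(\sum_jw_j^2|f_j|^2\Bigr)^{1/2}\Bigr\|_p\ls N_p(F,t).
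\end{equation}
The same holds with all $w_j=1$. For $F=\wh f$, \eqref{up} is the assertion.

\subsubsection*{Part \textup{(C)}}
If $n=1$ or $p>2$, put $H=F^\#$. Otherwise put
\[
H=\sum_{j,k}F_j^*(2^k)\,\chi_{Q_j(2^{k_1+1},\dots,2^{k_n+1})}\ge F^\#.
\]
In both cases $F\preceq H$. We have $F_j^*(2^k)\ls2^{-[k]/p'}N_p(F)$, and $F_j^*(2^k)=0$ unless
$2^{k_a}<|A^a_{j_a}|$ for all $a$. Therefore
\[
\|H\chi_j\|_1\ls\sum_k2^{[k]}F_j^*(2^k)\ls|A_j|^{1/p}N_p(F),
\]
and $H\in L^1_{\rm loc}$. Let $f_j$ be the inverse Fourier transform of $H\chi_j$. We claim that
\eqref{up} holds for these $f_j$, both as it stands and with all $w_j=1$.

For $p>2$ this is \eqref{up} applied to $F^\#$. For $p<2$ it follows from Minkowski's inequality
and Lemma~\ref{l-Psi}, once we know that
\begin{equation}\label{pw}
|f_j|\ls\sum_kF_j^*(2^k)\Psi_k .
\end{equation}
If $n\ge2$, \eqref{pw} is immediate from \eqref{cube}. If $n=1$, let $\mu(\lambda)$ be the
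measure of $\{\xi\in A_j\colon|F|>\lambda\}$. Then
$H\chi_j=\int_0^\infty\chi_{Q_j(\mu(\lambda))}\,d\lambda$ a.e. The values of $\lambda$ with
$2^k<\mu(\lambda)\le2^{k+1}$ lie in $[0,F_j^*(2^k))$, so \eqref{cube} again gives \eqref{pw}.

By the claim and \eqref{LP}, the series $\sum_jf_j$ converges in $L^p$. Its sum $f$ satisfies
$\wh f=H$ and $\omega_r(f,t)_p\ls N_p(F,t)$.

For $p<2$ the opposite inequality follows from (A), since $F\preceq\wh f$. For $p>2$ we repeat
\eqref{dual} with $\lambda_{j,k}=F_j^*(2^k)$ and $G_{j,k}=b_{j,k}\chi_{Q_j(2^k)}$. If
$\lambda_{j,k}>0$, the set $Q_j(2^k)$ has measure $2^{[k]}$, and $\wh f\ge\lambda_{j,k}$ on it.
By \eqref{cube}, $u_k\ls b_k\Psi_k$. So the last step in \eqref{dual} is now supplied by
Lemma~\ref{l-Psi} in $L^{p'}$, and we obtain $N_p(F,t)\ls\|g\|_p$. \qed

\section{Fourier transforms and moduli of smoothness. The case $p=1$}

In this section $n=1$, so the $A_j$, $j\in\Z$, are shells. For $d\ge2$, bounded $F$, and
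$m\in\Z$, put
\[
C_m(F)=\sup_{j_0<\dots<j_M\le m}\;\sum_{a=1}^M2^{rj_a}F^*_{j_a}\bigl(2^{\,j_a+(d-1)j_{a-1}}\bigr),
\qquad T_m(F)=\sup_{j>m}\|F\chi_j\|_\infty ,
\]
where the first supremum is also over $M\ge1$. Define
\[
N_1(F,t)=t^rC_m(F)+T_m(F),\qquad 2^m\le1/t<2^{m+1}.
\]
This is the left-hand side of \eqref{main1}.

\begin{theorem}\label{t2}
Let $d\ge2$.

\smallbreak\noindent
\textup{(A)} If $f\in L^1(\R^d)$, then $N_1(\wh f,t)\ls\omega_r(f,t)_1$.

\smallbreak\noindent
\textup{(B)} If $F$ is bounded and tends to zero at infinity, there is $f\in L^1(\R^d)$ such that
$F\preceq\wh f$ and
\[
\omega_r(f,t)_1\asymp N_1(F,t)\quad\text{for all }t>0.
\]
\end{theorem}

\begin{remark*}
As before, (B) shows that every block-monotone lower bound for $\omega_r(f,t)_1$ follows from
(A). Equality of the rearrangements cannot be required here, because $\wh f$ is continuous.
\end{remark*}

\subsection{Auxiliary results}
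We write $C_m=C_m(F)$ and $T_m=T_m(F)$. Appending the index $j$ to a chain that ends at or below
$\nu$, we get
\begin{equation}\label{super}
2^{rj}F_j^*\bigl(2^{\,j+(d-1)\nu}\bigr)\le C_j-C_\nu,\qquad\nu<j.
\end{equation}
Letting $\nu\to-\infty$, and estimating the terms of a chain one by one, we also have
\begin{equation}\label{triv}
2^{rj}\|F\chi_j\|_\infty\le C_j,\qquad
C_{m'}\le C_m+\sum_{m<j\le m'}2^{rj}\|F\chi_j\|_\infty\quad(m<m').
\end{equation}
The second inequality includes the case $m=-\infty$, with $C_{-\infty}=0$.

The next lemma uses truncation at levels, as do the molecular decompositions of \cite{PW}; compare
the atoms in \cite{SSS}.

\begin{lemma}\label{l-trunc}
Let $d\ge2$ and $g\in C_c^\infty(\R^d)$. There are numbers $c_k\ge0$ and functions $H_k\ge0$,
$k\in\Z$, such that $\sum_kc_k\ls\|\nabla^rg\|_1$, $\|\xi\|^{r-1}|\wh g|\le\sum_kH_k$, and
\[
\|H_k\chi_j\|_\infty\ls c_k2^{-\max(j,k)},\qquad\|H_k\chi_j\|_2\ls c_k2^{((d-1)k-j)/2}.
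\]
\end{lemma}

\begin{proof}
We have $\|\xi\|^{r-1}|\wh g|\le\sum_a|\wh{\partial_a^{r-1}g}|$. Split each $\partial_a^{r-1}g$
into the positive and negative parts of its real and imaginary parts. It is then enough to treat
the case $r=1$ for a compactly supported Lipschitz function $h\ge0$, and to add the results. Put
\[
\lambda_k=h^*(2^{-kd}),\qquad h_k=\min(h,\lambda_{k+1})-\min(h,\lambda_k),
\]
and $c_k=\|\nabla h_k\|_1$, $H_k=|\wh h_k|$. Then $h=\sum_kh_k$ and
$\sum_kc_k\le\|\nabla h\|_1$.

The function $h_k$ vanishes outside a set of measure at most $2^{-kd}$, and it equals its maximum
on a set of measure at least $2^{-(k+1)d}$. The Sobolev inequality
$\|h_k\|_{d/(d-1)}\ls c_k$ therefore gives
\[
\|h_k\|_\infty\ls2^{(d-1)k}c_k,\qquad\|h_k\|_1\ls2^{-k}c_k .
\]
Together with $|\xi||\wh h_k|\le c_k$, this proves the first estimate. For the second, note that
$\max_a|e^{i2^{-j}\xi_a}-1|\gs1$ on $A_j$. Hence
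\[
\|H_k\chi_j\|_2^2\ls\sum_{a=1}^d\|\Delta_{2^{-j}e_a}h_k\|_2^2
\ls\|h_k\|_\infty\,2^{-j}\|\nabla h_k\|_1\ls c_k^22^{(d-1)k-j}.\qedhere
\]
\end{proof}

We also need a standard fact about quasi-concave sequences; cf.\ \cite[\S5.4]{BL}.

\begin{lemma}\label{l-conc}
Let $\alpha_m\ge0$, $m\in\Z$, be bounded and tend to zero as $m\to+\infty$. Suppose that
$\alpha_{m'}\ls\alpha_m$ and $2^{mr}\alpha_m\ls2^{m'r}\alpha_{m'}$ for $m<m'$. Then there are
$\beta_k\ge0$ such that
\begin{equation}\label{beta}
\alpha_m\le\sum_k\beta_k\min(1,2^{(k-m)r})\ls\alpha_m,\qquad m\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi(\tau)=\inf_m\alpha_m(1+2^{mr}\tau)$ is concave and non-decreasing, and
$\Phi(2^{-mr})\asymp\alpha_m$. So it is bounded and $\Phi(0+)=0$. Consequently
$\Phi(\tau)=\int_0^\infty\min(\tau,y)\,d\mu(y)$ with $\mu=-\Phi''\ge0$. Take
$\beta_k=K2^{-kr}\mu([2^{-kr},2^{(1-k)r}))$ with a large constant $K$.
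\end{proof}

The extremal functions will be built from dilates of one function. Let $\eta$ be smooth, with
$\chi_{[-1,1]}\le\eta\le\chi_{[-2,2]}$. Define $W$ and $W_k$ by
\[
\wh W(\xi)=\prod_{a=1}^d\eta(\xi_a/2)+i\,\frac{1-\eta(2\xi_1)}{\xi_1^{\,r}}\prod_{a=2}^d\eta(\xi_a),
\qquad \wh W_k(\xi)=\wh W(2^{-k}\xi).
\]
For $0\le b<r$, the function $y^{b-r}(1-\eta(2y))$ and its derivative belong to $L^2(\R)$, so it
is the Fourier transform of an integrable function. For $b=r$ it is the transform of a finite
measure. Thus $W\in L^1$ and $\nabla^rW$ is a finite measure, whence
\begin{equation}\label{W}
\omega_r(W_k,t)_1\ls\min(1,2^kt)^r .
\end{equation}

Let $f=\sum_k\gamma_kW_k$, where $\gamma_k\ge0$ and $\sum_k\gamma_k<\infty$. At each point the
real parts of the $\wh W_k$ are non-negative, and their imaginary parts all have the same sign.
Therefore
\begin{align}
|\wh f|&\ge\sum_{k\ge j}\gamma_k&&\text{on }A_j,\label{re}\\
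|\wh f|&\ge2^{-r}\sum_{\nu<k\le j}\gamma_k2^{(k-j)r}&&\text{on }\Pi_{j,\nu},\quad\nu<j,\label{im}
\end{align}
where $\Pi_{j,\nu}\subset A_j$ is given by $2^j\le|\xi_1|<2^{j+1}$ and $|\xi_a|\le2^{\nu+1}$ for
$a\ge2$.

\subsection{Proof of Theorem \ref{t2}}

\subsubsection*{Part \textup{(A)}}
Let $g\in C_c^\infty$, and let $c_k$, $H_k$ be as in Lemma~\ref{l-trunc}. Fix $\nu<j$ and put
$s=2^{j+(d-1)\nu}$. We estimate the $H_k$ with $k>\nu$ in $L^\infty(A_j)$. For the others we use
$L^2(A_j)$ and Chebyshev's inequality. This gives
\begin{align*}
2^{rj}(\wh g)_j^*(s)
&\le2^js^{-1/2}\sum_{k\le\nu}\|H_k\chi_j\|_2+2^j\sum_{k>\nu}\|H_k\chi_j\|_\infty\\
&\ls\sum_{k\le\nu}2^{(k-\nu)(d-1)/2}c_k+\sum_{\nu<k\le j}c_k+\sum_{k>j}2^{j-k}c_k .
\end{align*}
Take $(\nu,j)=(j_{a-1},j_a)$ and sum over $a$. The intervals $(j_{a-1},j_a]$ are disjoint, and
the other two sums have geometrically decaying coefficients, since $d\ge2$. Hence
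$C_m(\wh g)\ls\sum_kc_k\ls\|\nabla^rg\|_1$. Clearly $T_m(\wh g)\ls2^{-mr}\|\nabla^rg\|_1$.

Next, $(\wh f\,)_j^*\le(\wh g)_j^*+\|f-g\|_1$, and so
\[
N_1(\wh f,t)\ls\|f-g\|_1+t^r\|\nabla^rg\|_1 .
\]
Since $C_c^\infty$ is dense in $W^{r,1}$, the result follows from \eqref{K}.

\subsubsection*{Part \textup{(B)}}
By \eqref{triv}, the sequence $\alpha_m=2^{-mr}C_m+T_m$ satisfies the assumptions of
Lemma~\ref{l-conc}. Let $\beta_k$ be as in \eqref{beta}. Put
\[
B_j=\sum_{k\le j}2^{kr}\beta_k,\qquad D_j=\min(C_j,2B_j),\qquad\delta_k=D_k-D_{k-1}\ge0,
\]
so that $D_j=\sum_{k\le j}\delta_k$. We take
\[
f=\sum_k\gamma_kW_k,\qquad\gamma_k=2\beta_k+2^{(1-k)r}\delta_k .
\]
Changing the order of summation twice, we find
\begin{align*}
\sum_k2^{-kr}\delta_k\min(1,2^{(k-m)r})&=(1-2^{-r})\sum_{j\ge m}2^{-jr}D_j\\
&\le2(1-2^{-r})\sum_{j\ge m}2^{-jr}B_j=2\sum_k\beta_k\min(1,2^{(k-m)r}).
\end{align*}
Thus $\sum_k\gamma_k\min(1,2^{(k-m)r})\ls\alpha_m$. Letting $m\to-\infty$ shows that
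$\sum_k\gamma_k<\infty$, so $f\in L^1$. By \eqref{W}, $\omega_r(f,t)_1\ls N_1(F,t)$ for all $t$.
The opposite inequality will follow from (A) once we check that $F_j^*\le(\wh f\,)_j^*$ for each
$j$.

Suppose first that $C_j>2B_j$. By \eqref{beta}, $2^{-jr}C_j\le2^{-jr}B_j+\sum_{k>j}\beta_k$.
Hence, by \eqref{triv} and \eqref{re},
\[
\|F\chi_j\|_\infty\le2^{-jr}C_j\le2\sum_{k>j}\beta_k\le|\wh f|\quad\text{on }A_j .
\]

Suppose now that $C_j\le2B_j$, so that $D_j=C_j$. Given $0<s<|A_j|$, let $\nu$ be the largest
integer less than $j$ with $2^{j+(d-1)\nu}\le s$. We claim that
\[
(\wh f\,)_j^*(s)\ge2^{-r}\sum_{\nu<k\le j}\gamma_k2^{(k-j)r}.
\]
For $\nu=j-1$ this follows from \eqref{re}. For $\nu<j-1$ it follows from \eqref{im}, because
$s<2^{j+(d-1)(\nu+1)}<|\Pi_{j,\nu}|$. By the choice of $\gamma_k$ and \eqref{super},
\[
(\wh f\,)_j^*(s)\ge2^{-jr}(D_j-D_\nu)\ge2^{-jr}(C_j-C_\nu)
\ge F_j^*\bigl(2^{\,j+(d-1)\nu}\bigr)\ge F_j^*(s).
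\]
This completes the proof. \qed

\subsection{Dimension one and the spherical modulus}
In the remaining cases with $p=1$, the known bound \eqref{leb} and its analogue for $\Omega_l$
\cite{BP,Di} cannot be improved, even pointwise.

\begin{proposition}
Let $\Omega(f,t)=\omega_r(f,t)_1$ if $d=1$, and let $\Omega(f,t)=\Omega_l(f,t)_1$, $r=2l$, if
$d\ge2$. If $F$ is bounded and tends to zero at infinity, there is $f\in L^1$ such that
$|\wh f|\ge|F|$ a.e.\ and
\[
\Omega(f,t)\ls\bigl\|\min(1,t|\xi|)^rF\bigr\|_\infty\quad\text{for all }t>0.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l-conc} to $\alpha_m=\|\min(1,2^{-m}|\xi|)^rF\|_\infty$, and put
$f=\sum_k\beta_kW_k$. For $d=1$ we keep the function $W$ defined above. For $d\ge2$ we take instead
$\wh W=(1+|\xi|^2)^{-l}$; then $W\in L^1$ and $\Delta^lW$ is a finite measure.

By \eqref{W}, or by \eqref{KL} and mollification, $\Omega(W_k,t)\ls\min(1,2^kt)^r$. This gives the
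bound for $\Omega(f,t)$. In both cases
$|\wh f|\gs\sum_k\beta_k\min(1,2^{(k-j)r})\ge\alpha_j\ge|F|$ a.e.\ on $A_j$. It remains to
multiply $f$ by a constant.
\end{proof}

\section{Comparisons and applications}

\subsection{Relation to the earlier estimates}
The left-hand sides of \eqref{pitt} and \eqref{kel} are block-monotone for every splitting.
Indeed, the weights are essentially constant on each $A_j$, and the annuli in \eqref{kel} may be
replaced by shells. By the remark after Theorem~\ref{t1}, our bounds are at least as strong as
those of Theorem~A, in both directions. For the same reason the bound with $n=d$ is at least as
strong as the one with $n=1$.

Theorem~\ref{t1} also contains \eqref{lor}. Let $1<p<2$ and
$h_k=(\sum_jF_j^*(2^k)^2)^{1/2}$. For $\lambda<F^*(2^k)$, take a set $E$ from
Lemma~\ref{l-type}(a), and let $D_{j,k'}$ be the sets from Lemma~\ref{l-type}(b) for $F\chi_j$.
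Then
\[
\lambda^22^{[k]}\le\sum_{j,k'}F_j^*(2^{k'})^2\,|E\cap D_{j,k'}|
\ls\sum_{k'}h_{k'}^2\,2^{[\min(k,k')]}.
\]
With $\varepsilon=\min(1/p',1/2-1/p')>0$, this gives
\[
2^{[k]/p'}F^*(2^k)\ls\sum_{k'}2^{-\varepsilon|k-k'|}\,2^{[k']/p'}h_{k'} .
\]
By Young's inequality, the left-hand side of \eqref{lor} is $\ls N_p(\wh f\,)^p$.

The gain over all these estimates together is unbounded.

\begin{example*}
Let $L$ be large and $t=1$. For each $k=1,\dots,L$ take $L$ boxes $I\times[1,2]^{d-1}$ with
$|I|=2^k$. Place the $L^2$ intervals $I$ in different intervals $[2^j,2^{j+1})$ with $j\ge L$. Let
$F=2^{-k/p'}$ on the boxes of size $2^k$, and $F=0$ elsewhere.

The Kellogg norm in \eqref{kel} is $\asymp L$. So is the norm in \eqref{lor}, for any $n$. The
Pitt norm in \eqref{pitt} is $\ls\|F\|_{L^{p',p}}\asymp L$ if $p<2$, and it is $\gs L$ if $p>2$.
On the other hand,
\[
N_p(F,1)\asymp L^{1/2+1/p}.
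\]
So the bound for $\omega_r(f,1)_p$ improves by a factor of at least $L^{|1/p-1/2|}$, up to a
constant, for every $p\ne2$.
\end{example*}

\subsection{Weighted inequalities}
The aim stated in \cite{GT} was to bound weighted $L^q$ norms of $\min(1,t|\xi|)^r\wh f$ by the
modulus of smoothness. We can now do this for all $q$, with weights that need not be radial or
monotone. Let $n=1$, $1<p\le2$ and $0<q<\infty$. For a weight $u\ge0$ put
\[
U_{j,k}=2^{-k/p'}\|u_j^*\|_{L^q(0,2^k)},\qquad
[u]=\bigl\|\,\|U_{j,k}\|_{\ell^\sigma(j)}\bigr\|_{\ell^\rho(k)},
\]
where $1/\sigma=(1/q-1/2)_+$ and $1/\rho=(1/q-1/p)_+$.

\begin{corollary}
For all $f\in L^p(\R^d)$ and $t>0$,
\[
\bigl\|u(\xi)\min(1,t|\xi|)^r\wh f(\xi)\bigr\|_q\ls[u]\,\omega_r(f,t)_p .
\]
If $u=u^\#$, the least constant valid for all $f$ and $t$ is equivalent to $[u]$.
\end{corollary}

\begin{proof}
By H\"older's inequality and its converse, $[u]$ is the norm of multiplication by $(U_{j,k})$
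from $\ell^p_k(\ell^2_j)$ to $\ell^q(\Z^2)$. Put $x_{j,k}=2^{k/p'}w_j(\wh f\,)_j^*(2^{k-1})$. By
the Hardy--Littlewood rearrangement inequality, the left-hand side is
$\ls\|U_{j,k}x_{j,k}\|_{\ell^q}$. The first assertion now follows from \eqref{disc} and
Theorem~\ref{t1}(A).

Conversely, let $x_{j,k}\ge0$ be finitely supported. Define $F=F^\#$ by
\[
F_j^*(s)^q=\sum_{k\colon2^k>s}2^{-kq/p'}x_{j,k}^q,\qquad0<s<|A_j| .
\]
If $u=u^\#$, then $\|uF\|_q=\|U_{j,k}x_{j,k}\|_{\ell^q}$. Moreover,
$2^{\nu/p'}F_j^*(2^\nu)\ls\sum_{k>\nu}2^{(\nu-k)/(2p')}x_{j,k}$, so that
$N_p(F)\ls\|x\|_{\ell^p(\ell^2)}$. The function constructed in Theorem~\ref{t1}(C) has $\wh f=F$.
We test the inequality on it, with $t$ so large that $t|\xi|\ge1$ on the support of $F$.
\end{proof}

\subsection{An exponential form of Bourgain's inequality}
For $n=1$ and $\gamma>0$, let
\[
\|F\|_{\gamma,j}=\sup_{0<y<1}\frac{F_j^*(y|A_j|)}{\log^{1/\gamma}(e/y)} .
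\]
This is equivalent to the norm in the Orlicz space $\exp L^\gamma$ on $A_j$ with normalized
measure.

\begin{corollary}
Let $d\ge2$. The inequality
\[
\sum_{2^jt\le1}(2^jt)^r\|\wh f\|_{\gamma,j}\ls\omega_r(f,t)_1
\]
holds for all $f\in L^1(\R^d)$ and $t>0$ if and only if $\gamma<1$.
\end{corollary}

\begin{proof}
Let $F=\wh f$ and $2^m\le1/t<2^{m+1}$. The least integer $\kappa\ge1$ with
$2^{j+(d-1)(j-\kappa)}\le y|A_j|$ satisfies $\kappa\ls\log(e/y)$. So \eqref{super} gives
\[
2^{jr}\|F\|_{\gamma,j}\ls\sup_{\kappa\ge1}\frac{C_j-C_{j-\kappa}}{\kappa^{1/\gamma}}
\le\sum_{k\le j}\frac{C_k-C_{k-1}}{(j-k+1)^{1/\gamma}} .
\]
If $\gamma<1$, the sum over $j\le m$ is $\ls C_m$, and Theorem~\ref{t2}(A) applies.

For $f=W$ and $j\ge1$, \eqref{im} shows that $|\wh f|\gs2^{-jr}$ on a subset of $A_j$ of measure at
least $2^j$. The left-hand side is then $\gs t^r\sum_{j=1}^mj^{-1/\gamma}$, while the right-hand
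side is $\ls t^r$. So the inequality fails for $\gamma\ge1$.
\end{proof}

Dividing by $t^r$ and letting $t\to0$, we obtain
\[
\sum_{j\in\Z}2^{jr}\|\wh f\|_{\gamma,j}\ls\|\nabla^rf\|_1,\qquad f\in W^{r,1}(\R^d),\quad\gamma<1 .
\]
For $r=1$, with the mean of $|\wh f|$ over $A_j$ in place of $\|\wh f\|_{\gamma,j}$, this is
\eqref{bou}. The version with $L^q$ means, $q<\infty$, follows from Kolyada's embedding of
$W^{1,1}$ into Besov spaces (see \cite[Th.~1.2]{Ko}) and the Hausdorff--Young inequality. The
estimates of \cite{Ko,Sto} with suprema of spherical means are not block-monotone, and we do not
claim to recover them.

\subsection{What can and cannot be added}\label{limits}

1. The directions of the inequalities in Theorem~\ref{t1} are forced. Let $f\ne0$ be a Schwartz
function and $\wh f_\lambda=e^{i\lambda|\xi|^2}\wh f$. Then $\|f_\lambda\|_\infty\to0$ as
$\lambda\to\infty$, while $\|\Delta_h^rf_\lambda\|_2$ does not depend on $\lambda$. By H\"older's
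inequality, $\omega_r(f_\lambda,t)_p$ tends to $0$ if $p>2$ and to $\infty$ if $p<2$, although
$|\wh f_\lambda|=|\wh f|$.

\smallskip
2. The case $p=\infty$ is elementary. For $0\le F\in L^1$, choosing the argument of $\wh f$ and
averaging over $h$ gives
\[
\sup_{|\wh f|=F}\omega_r(f,t)_\infty=(2\pi)^{-d}\sup_{|h|\le t}\int|e^{ih\xi}-1|^rF\,d\xi
\asymp\bigl\|\min(1,t|\xi|)^rF\bigr\|_1 .
\]

\smallskip
3. For $1<p<2$, the infimum of $\omega_r(f,t)_p$ under the pointwise condition $|\wh f|\ge|F|$ is
not given by $N_p$. Let $d=1$, and let $F$ be the characteristic function of
$\bigcup_{\nu=1}^L[2^j+2^\nu,\,2^j+2^\nu+1]$, where $j>L$ and $2^jt\ge1$. Then
$N_p(F,t)\asymp L^{1/p'}$. But Lemma~\ref{l-LP} and Theorem~\ref{t1}(A), applied to a modulation of
$S_jf$, give $\omega_r(f,t)_p\gs\|S_jf\|_p\gs L^{1/2}$ whenever $|\wh f|\ge F$.

Thus the pointwise problem depends on the arithmetic structure of the level sets of $F$. For
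$d\ge2$ it also includes the restriction problem for the sphere, through weights concentrated on
thin annuli. We leave it open.

\end{document}
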